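\documentclass[11pt]{article}
\usepackage{a4}
\usepackage{amsthm, amsmath, amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\eg}{eg}

\title{Euler genus and the size of maximal graphs on a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that a simple graph $G$ with $n\ge 3$ vertices and an edge-maximal embedding on some surface has at least $3n-6+\frac14\eg(G)$ edges, where $\eg(G)$ is the Euler genus of $G$. This strengthens the bound $3n-6$ of Davies and Thomassen and is best possible apart from the constant $\frac14$. If the surface has Euler genus $g$ and every face is a disc bounded by a cycle, then $G$ has at least $3n-6+\lceil g/2\rceil$ edges, the only exception being $K_4$ in the projective plane. This bound is attained on every closed surface. We also improve the upper bound for a question of Kainen from $3g-1$ to $2g+O(\sqrt g)$.
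\end{abstract}

\section{Introduction}

A triangulation of a surface of Euler genus $g$ with $n$ vertices has $3n-6+3g$ edges. Kainen \cite{Kainen} asked in 1974 how far a graph can fall short of this number if it is edge-maximal among the graphs embeddable in the surface. Already on the torus the shortfall can be positive for a non-complete graph \cite{HKSW}. Davies and Pfender \cite{DP} settled the surfaces with $g\le 2$ and constructed graphs that are $\lfloor g/4\rfloor$ edges short on each orientable surface with $g\ge 4$.

McDiarmid and Wood \cite{MW} considered the weaker condition that one given embedding is edge-maximal, and proved that the shortfall is $O(g)$ in this case too. Davies and Thomassen \cite{DT} then showed that a graph with an edge-maximal embedding has at least $3n-6$ edges, with equality only if it is a planar triangulation. This gave the bound $3g-1$ for Kainen's question when $g>0$, which as far as we know has not been improved. Their proof extends a theorem of Skupie\'n \cite{Skupien} on locally Hamiltonian graphs. Adamaszek, Adamaszek, Mnich and Schmidt \cite{AAMS} proved the bound $3n-6$ for all connected, locally 2-connected simple graphs. None of these lower bounds grows with the genus.

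In this paper we show that the genus does force additional edges. We prove that a simple graph $G$ with an edge-maximal embedding on any surface has at least $3n-6+\frac14\eg(G)$ edges (Theorem \ref{main}). This contains both the bound $3n-6$ and the description of the extremal graphs. For embeddings in which every face is a disc bounded by a cycle, we answer the question of McDiarmid and Wood exactly: apart from $K_4$ in the projective plane, the largest possible shortfall is $\lfloor 5g/2\rfloor$, on every closed surface (Theorem \ref{closed}). For Kainen's question we obtain $2g+O(\sqrt g)$, and $2g+5$ when $n>6g-12$ (Theorem \ref{kainen}).

The best constant in place of $\frac14$ is at most $1$, and we have not been able to determine it. Also, in contrast to \cite{DT}, we consider simple graphs only, and our proofs need an edge-maximal embedding rather than just local Hamiltonicity.

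The proofs treat the vertices one at a time and count faces as they are completed, in the spirit of the canonical orderings of planar triangulations \cite{FPP}. In the last section we combine this with the edge flips used in \cite{DP}.

\section{Preliminaries}

Graphs are finite and simple, and we refer to \cite{MT} for background on embeddings. Throughout, $G$ has vertex set $V$, $n\ge3$ vertices and $m$ edges, and
\[ k=m-3n+6 .\]
For $B\subseteq V$, we let $N(B)$ be the set of vertices outside $B$ with a neighbour in $B$, and say that these vertices are \emph{adjacent} to $B$. We call $B$ \emph{connected} if it is non-empty and $G[B]$ is connected.

An embedding of $G$ on a surface, compact or not, is \emph{edge-maximal} if no edge between non-adjacent vertices can be added to it. A \emph{map} is a cellular embedding of a connected graph on a closed surface. If a map has $f$ faces, then the Euler genus of the surface is $g=2-n+m-f$. We identify a face $F$ with its facial walk, write $V(F)$ for its vertex set, and say that $F$ \emph{meets} $B$ if $V(F)\cap B\neq\emptyset$. A \emph{corner} at $v$ is the angle between two consecutive edges at $v$. So the corners at $v$ correspond to the visits of the faces to $v$. A map is \emph{saturated} if $V(F)$ is a clique for every face $F$. We use the following standard facts.

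\begin{itemize}
\item If $G$ has an edge-maximal embedding on some surface, then $G$ has a saturated map.

Indeed, $G$ is connected, and the rotations and signs of the embedding define a map. Any two vertices of a facial walk can be joined by an arc running alongside the walk, so they are adjacent. Conversely, a saturated map is an edge-maximal embedding.

\item If the faces of a map are divided into two non-empty classes, then some edge has its two sides in different classes.

\item A \emph{double cover} of $G$ is a family of closed walks that together traverse every edge twice. The visits of these walks to $v$ link the edges at $v$ into disjoint cycles, the \emph{umbrellas} at $v$. If each vertex is split into one copy for each umbrella, then the walks become the faces of maps of the components of the resulting graph. In particular, if $G$ is connected and each vertex has one umbrella, then the walks are the faces of a map of $G$.
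\end{itemize}

We also need the following lemma of McDiarmid and Wood \cite{MW}.

\begin{lemma}\label{conn}
A graph with at least $4$ vertices that has a saturated map is $3$-connected.
\end{lemma}

\section{Peeling a saturated map}

In this section we fix a saturated map of $G$ of Euler genus $g$, where $n\ge4$. For a connected set $B$, let $e(B)$ be the number of edges with at least one end in $B$, and let $f(B)$ be the number of faces that meet $B$. Put
\[ \mu(B)=e(B)-|N(B)|-3|B|+3,\qquad \gamma(B)=e(B)-f(B)-|B|+1 .\]
If $ab$ is an edge, then $B_0=V\setminus\{a,b\}$ is connected by Lemma \ref{conn}, and every face meets it. Hence
\begin{equation}\label{start}
\mu(B_0)=k \quad\text{and}\quad \gamma(B_0)=g .
\end{equation}

Suppose that $u\in B$ has $d\ge2$ neighbours outside $B$. To \emph{peel} $u$ from $B$ is to replace $B$ by the components $B_1,\dots,B_r$ of $B-u$, where $r\ge0$. Put
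\[ \Delta\mu=\mu(B)-\sum_i\mu(B_i),\qquad \Delta\gamma=\gamma(B)-\sum_i\gamma(B_i).\]
Let $\varphi$ be the number of faces $F$ with $V(F)\cap B=\{u\}$, and let $\varphi+\rho$ be the total number of their visits to $u$. The \emph{gain} of the peeling is $2\Delta\mu-\Delta\gamma+\rho$. We say that $u$ is \emph{blocked} in $B$ if $r=1$ and $\varphi=0$.

The $d$ edges from $u$ to $N(B)$ divide the corners at $u$ into $d$ \emph{sectors}. Each sector is bounded by two of these edges, and their ends in $N(B)$ are the \emph{ends} of the sector. A sector is \emph{closed} if it consists of a single corner whose face does not meet $B-u$. In any other sector the face of each corner meets $B-u$, and consecutive corners share an edge from $u$ to $B-u$. Since the map is saturated, no face meets two of the sets $B_i$. So all faces of such a sector meet the same $B_i$, and we say that $B_i$ \emph{owns} the sector. Both ends of the sector are then adjacent to $B_i$.

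\begin{lemma}\label{peel}
If $u$ is blocked in $B$, then the gain is $d-3$. If $u$ is not blocked, then the gain is non-negative. If $u$ is not blocked and the gain is $0$, then each $B_i$ owns exactly one sector, and its two ends are the only neighbours of $u$ outside $B$ that are adjacent to $B_i$.
\end{lemma}

\begin{proof}
Let $S=N(B)$. Let $q_i$ be the number of sectors owned by $B_i$, and let $c_i$ be the number of neighbours of $u$ in $S$ that are adjacent to $B_i$. As $u$ has a neighbour in $B_i$, we have $q_i\ge1$.

We have $e(B)=d+\sum e(B_i)$ and $f(B)=\varphi+\sum f(B_i)$, so $\Delta\gamma=d-\varphi-r$. There are exactly $\varphi+\rho$ closed sectors, and hence
\begin{equation}\label{dg}
\Delta\gamma-\rho=\sum_i(q_i-1).
\end{equation}
Next, $N(B_i)$ consists of $u$ and some vertices of $S$. Each of the $|S|-d$ vertices of $S$ that are not adjacent to $u$ lies in some $N(B_i)$. Therefore
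\begin{equation}\label{dm}
\Delta\mu=d-|S|+\sum_i\bigl(|N(B_i)\cap S|-2\bigr)\ \ge\ \sum_i(c_i-2),
\end{equation}
with equality if $r=1$.

If $u$ is blocked, then $q_1=c_1=d$, and the gain is $2(d-2)-(d-1)=d-3$. Otherwise no $B_i$ owns all $d$ sectors, so the sectors owned by $B_i$ have at least $q_i+1$ distinct ends. Thus $c_i-2\ge q_i-1\ge0$, and by (\ref{dg}) and (\ref{dm}) the gain is at least $\sum(c_i-2)\ge0$. If it is $0$, then $c_i=2$ and $q_i=1$ for every $i$.
\end{proof}

Given a linear order of $V$, let $j(F)$ be the number of visits of the face $F$ to the vertex of $V(F)$ that comes last in the order. We define
\[ R=\sum_F\bigl(j(F)-1\bigr).\]

\begin{theorem}\label{key}
If not all faces have the same vertex set, then $g\le 2k+R$ for some linear order of $V$.
\end{theorem}

\begin{proof}
Choose an edge $ab$ whose two faces have different vertex sets, and put $B_0=V\setminus\{a,b\}$. We shall prove the following claim.

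\medskip
\noindent\emph{For each connected set $B\subseteq B_0$ there is a sequence of one, two or three peelings, the first from $B$ and each later one from what remains of $B$, whose total gain is non-negative.}
\medskip

By applying the claim repeatedly we can peel all vertices of $B_0$ with non-negative total gain. Order $V$ by starting with $a,b$ and continuing in the order of peeling. At any time, the vertices of a face that are in $B_0$ and not yet peeled lie in a single one of the current sets. So each face $F$ is counted in $\varphi$ exactly once, when its last vertex is peeled, and it then contributes $j(F)-1$ to $\rho$. By (\ref{start}) the total gain is $2k-g+R$, and the theorem follows.

Suppose that the claim fails for $B$. There is an edge $ss'$ with both ends outside $B$, and with faces $F,F'$ on its two sides, such that $F$ meets $B$ and
\begin{equation}\label{gate}
V(F')\cap B=\emptyset\quad\text{or}\quad V(F')\not\subseteq V(F).
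\end{equation}
Indeed, if some face does not meet $B$, then we take an edge between such a face and one that meets $B$. Otherwise we take $ab$.

Put $T=V(F)\cap B$. Every vertex of $T$ is adjacent to $s$ and $s'$, so it can be peeled from $B$, and its gain must be negative. By Lemma \ref{peel}, it is blocked in $B$, its gain is $-1$, and $s,s'$ are its only neighbours outside $B$. Consequently $|T|\ge2$ and $V(F)=T\cup\{s,s'\}$. For distinct $u,v\in T$, the set $B-u$ is connected, and the neighbours of $v$ outside it are $s,s',u$. So peeling $v$ from $B-u$ has non-negative gain, and as the claim fails this gain is $0$.

Let $\mathcal F$ be the set of faces that meet $T$ but not $B\setminus T$. All vertices of these faces lie in $V(F)$. Thus $F\in\mathcal F$, while $F'\notin\mathcal F$ by (\ref{gate}). Call an edge \emph{odd} if exactly one of its sides belongs to a face in $\mathcal F$. Since faces are closed walks, every vertex is incident with an even number of odd edges. As $ss'$ is odd, we conclude that
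\begin{equation}\label{odd}
\text{the number of odd edges from $s$ to $T$ is odd.}
\end{equation}
An odd edge from $s$ to $T$ lies on a face that meets $B\setminus T$. So $s$ is adjacent to some component of $B\setminus T$. Similarly, so is $s'$.

Consider first the case $|T|\ge3$, and let $u,v,w$ be any three vertices of $T$. When $v$ is peeled from $B-u$, the component containing $w$ is adjacent to all of $s,s',u$. As the gain is $0$, Lemma \ref{peel} shows that $v$ is blocked in $B-u$. Hence $B-u-v$ is connected. The neighbours of $w$ outside this set are $s,s',u,v$, and peeling $w$ from it cannot have positive gain. By Lemma \ref{peel}, each component of $B-u-v-w$ is adjacent to exactly two of $s,s',u,v$. In particular, $T=\{u,v,w\}$. As $B$ remains connected after the deletion of any two vertices of $T$, each component of $B\setminus T$ is adjacent to all of $u,v,w$. So no component is adjacent to $s$, a contradiction.

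Consider finally the case $T=\{u,v\}$. Because of $F$, the vertex $v$ is not blocked in $B-u$. By Lemma \ref{peel}, each component of $B\setminus T$ owns one of the three sectors at $v$, and is adjacent to no vertex of $\{s,s',u\}$ other than the ends of that sector. Each component is adjacent to $u$, since $B-v$ is connected. So the sector with ends $s,s'$ is closed. The sector with ends $s,u$ is not closed, since some component is adjacent to $s$. The edge $sv$ lies between these two sectors and is therefore odd. By symmetry $su$ is odd, and this contradicts (\ref{odd}).
\end{proof}

\section{Maximal embedded graphs and Euler genus}

We begin with the embeddings for which Theorem \ref{key} gives the exact answer.

\begin{theorem}\label{closed}
Suppose that $G$ has an edge-maximal embedding on a closed surface of Euler genus $g$ in which every face is a disc bounded by a cycle. Then
\[ m\ge 3n-6+\lceil g/2\rceil ,\]
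unless $G=K_4$ and the surface is the projective plane. Equality is attained on every closed surface for all sufficiently large $n$.
\end{theorem}

\begin{proof}
The embedding is a saturated map, and $R=0$ for every order. So Theorem \ref{key} gives $g\le2k$ unless all faces have the same vertex set. In that case $G=K_n$, and there are $n-1$ faces, each a Hamiltonian cycle. Then $g=m-2n+3$ and $2k-g=\frac12(n-3)(n-6)$. This is non-negative unless $n=4$, which is the stated exception, or $n=5$.

There is no such map of $K_5$ (compare \cite{ES}). For otherwise, label the vertices $0,\dots,4$ so that the rotation at $0$ is $1,2,3,4$, and read the labels $1,\dots,4$ modulo $4$. Deleting $0$ from the faces leaves Hamiltonian paths $P_i$ of $K_4$ from $i$ to $i+1$, which cover each edge twice. Either $P_i=(i,i+3,i+2,i+1)$ or $P_i=(i,i+2,i+3,i+1)$. Only paths of the second kind use the edge $13$, so there are two paths of each kind. By symmetry, those of the first kind are $P_1,P_2$ or $P_1,P_3$. In the former case both contain the path $1,4,3$, which is impossible as the vertex $4$ has degree $4$. In the latter case the edge $14$ lies on $P_1$, $P_2$ and $P_3$, again a contradiction.

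For equality we use three maps of $K_5$, given by their faces:
\[
\begin{array}{ll}
\text{projective plane:} & 012,\ 023,\ 034,\ 041,\ 1243,\ 1324;\\
\text{torus:} & 012,\ 034,\ 1432,\ 04231,\ 02413;\\
\text{Klein bottle:} & 012,\ 0314,\ 1234,\ 0243,\ 01324.
\end{array}
\]
Each has $k=1$ and a triangular face. If two saturated maps are glued together along a triangular face of each, then the result is saturated, and both $g$ and $k$ are added. (The same operation is applied to $K_4$ in \cite{MW}.) Start with a large planar triangulation. For an orientable surface, glue $g/2$ copies of the torus map to distinct faces. For a non-orientable surface, use $\lfloor g/2\rfloor$ copies of the Klein bottle map and, if $g$ is odd, one copy of the projective map. In each case all faces are cycles and $k=\lceil g/2\rceil$.
\end{proof}

The assumption on the faces cannot be dropped, as there are saturated maps with $k=0$ on every closed surface \cite{MW}. So in general we must first change the embedding.

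\begin{lemma}\label{pinch}
Let $M$ be a saturated map of $G$ with as many faces as possible, and let $g$ be its Euler genus. Then $R\le g/2$ for every linear order of $V$.
\end{lemma}

\begin{proof}
Let $M$ have $f$ faces. Fix a vertex $v$, and let $\rho_v$ be the contribution to $R$ of the faces whose last vertex is $v$. Cut each of these faces, at its visits to $v$, into closed walks that visit $v$ once. We call these walks \emph{pieces}. The result is a double cover with $f+\rho_v$ walks, in which only the corners at $v$ have changed. Let $t_v$ be the number of umbrellas at $v$. Observe that

\medskip
\noindent$(*)$\quad if these umbrellas are divided into two non-empty classes, then some face has pieces in both classes.
\medskip

\noindent For otherwise every corner of $M$ at $v$ would link two edges of the same class, whereas $v$ has only one umbrella in $M$.

As long as $v$ has more than one umbrella, $(*)$ provides two walks that are made of pieces of the same face and lie in different umbrellas. Concatenating them at $v$ unites the two umbrellas and reduces the number of walks by one. After $t_v-1$ such steps we have a map of $G$ with $f+\rho_v-(t_v-1)$ faces. It is saturated, since the vertex set of each face is contained in that of a face of $M$. By the choice of $M$, we get $t_v\ge\rho_v+1$.

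Now cut all faces of $M$ simultaneously, each at its last vertex, and split every vertex $v$ into $t_v$ copies, one for each umbrella. The resulting graph $G'$ has at least $n+R$ vertices and $m$ edges, and is embedded with $f+R$ faces.

We show by induction along the order that all copies of a vertex $v$ lie in one component of $G'$. By $(*)$ it suffices to show that two pieces of a face with last vertex $v$ lie in the same component. These pieces contain vertices $x$ and $y$, respectively, that precede $v$. Since $M$ is saturated, $x$ and $y$ are equal or adjacent in $G$. By induction, all copies of $x$ and $y$ lie in one component, as required.

Hence $G'$ is connected. Euler's formula gives $(n+R)-m+(f+R)\le2$, that is, $2R\le g$.
\end{proof}

We can now prove the bound for arbitrary edge-maximal embeddings.

\begin{theorem}\label{main}
If $G$ has an edge-maximal embedding on some surface, then
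\[ m\ge 3n-6+\tfrac14\eg(G).\]
\end{theorem}

\begin{proof}
If $G$ is complete, then it is obtained from a planar triangulation by adding $k$ edges. Using one handle for each of them shows that $\eg(G)\le2k$.

Otherwise $n\ge4$, and we take a saturated map of $G$ with as many faces as possible. Let $g$ be its Euler genus. As $G$ is not complete, the faces do not all have the same vertex set. Theorem \ref{key} and Lemma \ref{pinch} give $g\le2k+g/2$. Hence $\eg(G)\le g\le4k$.
\end{proof}

In particular $m\ge3n-6$, and if equality holds then $G$ is planar and thus a planar triangulation.

Note that $\frac14$ cannot be replaced by a constant greater than $1$. Glue $k$ copies of the projective map of $K_5$ to pairwise disjoint faces of a planar triangulation. This gives a saturated map of Euler genus $k$ with $3n-6+k$ edges. The graph contains $k$ disjoint copies of $K_5$. As Euler genus is additive over components \cite{MT}, it has Euler genus exactly $k$. We leave open whether $m\ge3n-6+\eg(G)$ holds for all graphs in Theorem \ref{main}, or even for all connected, locally Hamiltonian graphs.

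\section{Maximal embeddable graphs}

In this section we turn to Kainen's question. Here every embedding on the given surface is edge-maximal, so we may change the embedding as we go along.

\begin{theorem}\label{kainen}
Let $\Sigma$ be a closed surface of Euler genus $g$. Let $G$ be a non-complete graph of minimum degree $\delta$ that is edge-maximal among the graphs embeddable in $\Sigma$. Then $G$ is at most $2g+\delta-1$ edges short of a triangulation of $\Sigma$. In particular, it is at most $2g+5$ edges short if $n>6g-12$, and at most $2g+1+\sqrt{6g+4}$ edges short if $g\ge2$.
\end{theorem}

\begin{proof}
We have $n\ge4$, and $G$ is $3$-connected by Lemma \ref{conn}.

We first note that $G$ does not embed in a surface from which $\Sigma$ is obtained by adding a handle or a crosscap. To see this, take a path $xvy$ with $x,y$ non-adjacent. A handle would allow us to add the edge $xy$, and so would a crosscap. For if we draw $xy$ close to the path, then it crosses only some consecutive edges at $v$. Sending $xy$ and these edges through the crosscap removes the crossings and reverses the order of these edges, which is harmless since they all end at $v$.

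It follows that every embedding of $G$ on $\Sigma$ is cellular, and hence is a saturated map with $f=2-g-n+m$ faces. Each of these maps also has the following property.

\medskip
\noindent$(\dagger)$\quad If two corners at $u$ belong to the same face, and they separate $ux$ from $uy$ in the rotation at $u$, then $x$ and $y$ are adjacent.
\medskip

To prove $(\dagger)$, consider the simple closed curve that passes through $u$ and runs within the face from one corner to the other. Cut $\Sigma$ along it and cap the holes with discs. This splits $u$ into two copies. If the curve were one-sided, we could reunite the copies across the new disc, and would have removed a crosscap, which is impossible. So the curve is two-sided, and it is non-separating because $G-u$ is connected. One copy of $u$ is now joined to $x$, and the other to $y$. Add a handle between a corner next to the first of these edges and a corner next to the second, in such a way that the surface is again $\Sigma$. Reuniting the copies along the handle gives an embedding of $G$ on $\Sigma$ with $x$ and $y$ on a common face. This proves $(\dagger)$.

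Fix a vertex $z$ of degree $\delta$. Call a set $X\subseteq V-z$ with $|X|\ge2$ \emph{good} if $X$ and $B=V\setminus X$ are connected and some embedding of $G$ on $\Sigma$ has at least
\[ 2|X|-|N(B)|-2 \]
faces with all their vertices in $X$. The ends of any edge of $G-z$ form a good set. We show that if $X$ is good and $|B|\ge2$, then $X+u$ is good for some $u\in B-z$.

If $G[B]$ has no cutvertex, put $t=z$ and $C=B-z$. Otherwise choose an end-block of $G[B]$, with cutvertex $t$, such that the set $C$ of its other vertices does not contain $z$. In both cases $N(C)\subseteq X+t$, and $B-u$ is connected for each $u\in C$. As $t$ is not a cutvertex of $G$, some $s\in X$ has a neighbour in $C$. The rotation at $s$ defines a cycle through the neighbours of $s$, and this cycle meets both $C$ and $X$. It contains a path from $C$ to $X$ avoiding $t$. Hence there are consecutive edges $su,ss'$ at $s$ with $u\in C$ and $s'\in X$. Redraw the edge $s'u$ close to the path $s'su$, so that the triangle $ss'u$ becomes a face. This affects no face whose vertices all lie in $X$.

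Let $x_1,\dots,x_L$ be the vertices of $X$ whose only neighbour in $B$ is $u$. Replacing $X$ by $X+u$ increases the required number of faces by $L+1$. So it suffices to find $L+1$ faces that contain $u$ and have all their vertices in $X+u$. If $L=0$, the triangle $ss'u$ will do. If $L\ge1$, let $y$ be a neighbour of $u$ in $B$, and choose the notation so that $uy,ux_1,\dots,ux_L$ occur in this order around $u$. Consider the corner just before each $ux_i$ and the corner just after $ux_L$. The face of each of these $L+1$ corners contains some $x_i$, so its vertices lie in $X+u$. Any two of the corners separate some $ux_i$ from $uy$. As $x_i$ and $y$ are not adjacent, $(\dagger)$ shows that the $L+1$ faces are distinct. Thus $X+u$ is good.

We conclude that $V-z$ is good, so some embedding has at least $2n-4-\delta$ faces avoiding $z$. Therefore $f\ge2n-3-\delta$, and
\[ (3n-6+3g)-m=2g+(2n-4-f)\le2g+\delta-1 .\]

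Finally, Euler's formula gives $(\delta-6)n\le6g-12$. So $\delta\le6$ if $n>6g-12$. If $\delta\ge7$, then $n\ge\delta+2$ yields $(\delta-2)^2\le6g+4$, and for $g\ge2$ this inequality also holds when $\delta\le6$.
\end{proof}

Note that the term $\delta-1$ arises only because one face may visit $z$ several times. Suppose that $G$ has a vertex whose neighbours cannot be divided into two non-empty sets that are completely joined to each other. If we take this vertex as $z$, then the faces at its corners are distinct by $(\dagger)$. The same proof then shows that $G$ is at most $2g$ edges short of a triangulation.

\begin{thebibliography}{10}

\bibitem{AAMS}
A.~Adamaszek, M.~Adamaszek, M.~Mnich and J.~M. Schmidt.
Lower bounds for locally highly connected graphs.
\emph{Graphs Combin.}, 32:1641--1650, 2016.

\bibitem{DP}
J.~Davies and F.~Pfender.
Edge-maximal graphs on orientable and some non-orientable surfaces.
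arXiv:1911.02666, 2019.

\bibitem{DT}
J.~Davies and C.~Thomassen.
Locally Hamiltonian graphs and minimal size of maximal graphs on a surface.
arXiv:2001.04836, 2020.

\bibitem{FPP}
H.~de Fraysseix, J.~Pach and R.~Pollack.
How to draw a planar graph on a grid.
\emph{Combinatorica}, 10:41--51, 1990.

\bibitem{ES}
M.~N. Ellingham and C.~Stephens.
The nonorientable genus of joins of complete graphs with large edgeless graphs.
\emph{J. Combin. Theory Ser. B}, 97:827--845, 2007.

\bibitem{HKSW}
F.~Harary, P.~C. Kainen, A.~J. Schwenk and A.~T. White.
A maximal toroidal graph which is not a triangulation.
\emph{Math. Scand.}, 33:108--112, 1973.

\bibitem{Kainen}
P.~C. Kainen.
Some recent results in topological graph theory.
In \emph{Graphs and Combinatorics}, Lecture Notes in Math. 406, pages 76--108. Springer, 1974.

\bibitem{MW}
C.~McDiarmid and D.~R. Wood.
Edge-maximal graphs on surfaces.
\emph{Canad. J. Math.}, 70:925--942, 2018.

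\bibitem{MT}
B.~Mohar and C.~Thomassen.
\emph{Graphs on Surfaces}.
Johns Hopkins University Press, 2001.

\bibitem{Skupien}
Z.~Skupie\'n.
Locally Hamiltonian and planar graphs.
\emph{Fund. Math.}, 58:193--200, 1966.

\end{thebibliography}

\end{document}
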